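\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sharp heat content bounds for Riemannian manifolds with a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the Dirichlet Laplacian of a Riemannian manifold satisfies $-\Delta\ge W>0$. We bound the heat content by a geometric mean of the integrals $\int e^{-sW}$. For $W=c\delta^{-\gamma}$, where $\delta$ is the distance to the boundary, we show that a bound $\vol\{\delta>r\}\le V(r)$ forces finite heat content if and only if $\int_0^1r^{\gamma-1}\log V(r)\,dr<\infty$. We also strengthen the inequality of van den Berg and Gilkey to an integrated inequality, and find the best constant in the latter throughout their range of exponents.\\\\
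2020 Mathematics Subject Classification 35K05, 58J35, 26D10.
\end{abstract}

\section{Introduction}\label{sec1}

Let $M$ be a $C^\infty$ Riemannian manifold with boundary $\partial M$ and interior $M_0$. We write $-\Delta$ for its Dirichlet Laplacian and $p_M$ for the corresponding heat kernel. The function
\[
u(x;t)=\int_Mp_M(x,y;t)\,dy
\]
is the minimal non-negative solution of $\partial u/\partial t=\Delta u$ with initial value $1$, and $0\le u\le1$. The heat content of $M$ is the non-increasing function
\[
Q_M(t)=\int_Mu(x;t)\,dx,\qquad t>0.
\]
When $M$ has infinite volume, $Q_M(t)$ may or may not be finite. We ask what can be deduced about it from a Hardy inequality
\begin{equation}\label{hardy}
\int_M|\nabla f|^2\ge\int_MWf^2,\qquad f\in C_c^\infty(M_0),
\end{equation}
where $W:M_0\to(0,\infty)$ is measurable. The principal case is that in which $M$ is complete and
\begin{equation}\label{weight}
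W=c\,\delta^{-\gamma},\qquad \delta(x)=\operatorname{dist}(x,\partial M),\quad c>0,\quad 0<\gamma\le2.
\end{equation}

The earlier bounds known to us in this setting have the form
\begin{equation}\label{power}
Q_M(t)\le C\,t^{-k}\int_MW^{-k},\qquad t>0.
\end{equation}
For the weight \eqref{weight} they require $\int_M\delta^\beta<\infty$, where $\beta=k\gamma$. Van den Berg and Gilkey (Theorem 1 in \cite{BG}) proved \eqref{power} for that weight with
\begin{equation}\label{old1}
C=\left(\frac{(k+1)^2}{2ek}\right)^k,\qquad 0<k\le2.
\end{equation}
The subject was developed by van den Berg \cite{B06,B07}, and by van den Berg, Gilkey, Grigor'yan and Kirsten \cite{BGGK}, whose results include singular initial data. For initial value $1$, Theorem 3 in \cite{BGGK} gives \eqref{power} on every manifold satisfying \eqref{hardy}, with
\begin{equation}\label{old2}
C=2^{k(k-3)/(k+1)}(k+1)^{(k^2+2k-1)/(k+1)},\qquad k\ge1.
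\end{equation}
For open sets in $\R^n$ an estimate of van den Berg, which we take from the introduction of \cite{BGGK}, gives
\begin{equation}\label{old3}
C=4^{-k/(k+1)}(k+1)^{k(k+2)/(k+1)},\qquad k>0.
\end{equation}
Both \eqref{old2} and \eqref{old3} are at least $k^k$. There are also finiteness criteria which exploit the Euclidean heat kernel \cite{BD,BHV}. They are of a different nature, and our results do not replace them.

Our first result bounds $Q_M$ in terms of
\[
Z(s)=\int_Me^{-sW(x)}\,dx.
\]
No power of $1/W$ has to be integrable. Completeness is not needed for any of the upper bounds below, so they apply to all open subsets of a manifold.

\begin{theorem}\label{T1}
If \eqref{hardy} holds, then for every $t>0$
\begin{equation}\label{main}
Q_M(t)\le\exp\left(\int_0^1\log Z\big((1-r^2)t\big)\,dr\right).
\end{equation}
\end{theorem}

We denote the distribution function of $1/W$ by
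\[
\mu(s)=\vol\{x\in M_0:1/W(x)>s\},\qquad s\ge0.
\]

\begin{corollary}\label{C2}
Assume \eqref{hardy}. For all $k>0$ and $t>0$,
\begin{align}
Q_M(t)&\le\left(\frac{ek}{4t}\right)^k\int_MW^{-k},\label{strong}\\
Q_M(t)&\le\Gamma(k+1)\left(\frac{e^2}{4t}\right)^k\sup_{s>0}s^k\mu(s).\label{weak}
\end{align}
\end{corollary}

The next two theorems determine exactly which bounds on $\mu$ force the heat content to be finite. We put $\log_+=\max\{\log,0\}$.

\begin{theorem}\label{T3}
Assume \eqref{hardy}, and let $t,v>0$. Then
\begin{equation}\label{testbound}
Q_M(t)\le2v\qquad\text{whenever}\qquad t\ge2\int_0^\infty\log_+\frac{\mu(s)}{v}\,ds.
\end{equation}
In particular, $Q_M(t)$ is finite for all $t>0$ if $\int_0^1\log_+\mu(s)\,ds<\infty$. For the weight \eqref{weight} this condition reads
\begin{equation}\label{test}
\int_0^1r^{\gamma-1}\log_+\vol\{\delta>r\}\,dr<\infty.
\end{equation}
\end{theorem}

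\begin{theorem}\label{T4}
Let $0<\gamma\le2$, and let $V:(0,\infty)\to[1,\infty)$ be any non-increasing function with
\begin{equation}\label{div}
\int_0^1r^{\gamma-1}\log V(r)\,dr=\infty.
\end{equation}
There is a complete, connected three-dimensional manifold $M$ with smooth boundary such that \eqref{hardy} holds with $W=c\delta^{-\gamma}$ for some $c>0$, $\vol\{\delta>r\}\le V(r)$ for all $r>0$, and $Q_M(t)=\infty$ for all $t>0$.
\end{theorem}

A bound of the form \eqref{power} is useful only if $\vol\{\delta>r\}$ grows at most like a power of $1/r$. Condition \eqref{test} admits, for instance, growth like $\exp(r^{-a})$ for every $a<\gamma$. The choice $\log V(r)=r^{-\gamma}/\log(e+r^{-\gamma})$ in Theorem \ref{T4} gives a manifold on which $Z$ is finite on $(0,\infty)$ while $Q_M\equiv\infty$. So the mean in \eqref{main} cannot be replaced by a multiple of $Z(\varepsilon t)$, however small $\varepsilon>0$ is.

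We now return to powers of $W$. Put
\[
B_k=1\quad(0<k\le1),\qquad B_k=\frac{(k+1)^{2k}}{4^k\,\Gamma(k+1)^2}\quad(k\ge1).
\]

\begin{theorem}\label{T5}
Assume \eqref{hardy}, and let $k\in(0,2]\cup\N$. Then for every $t>0$
\begin{equation}\label{moment}
\left(\frac{et}{k}\right)^kQ_M(t)\le\frac1{\Gamma(k)}\int_0^\infty s^{k-1}Q_M(s)\,ds\le B_k\int_MW^{-k}.
\end{equation}
For all other $k>0$, \eqref{moment} holds with $(k+1)^k/\Gamma(k+1)$ in place of $B_k$.
\end{theorem}

For $k=1$ the middle term is the torsional rigidity, and the second inequality is known \cite{BBC,BC,BG}. Theorem \ref{T5} gives \eqref{power} with $C=(k/e)^kB_k$. The ratio of this constant to \eqref{old1} is at most $2^{-k}$ for $k\le1$. For $1\le k\le2$ it equals $k^{2k}2^{-k}\Gamma(k+1)^{-2}$, which increases from $1/2$ to $1$. Thus \eqref{moment} contains Theorem 1 of \cite{BG}, and together with \eqref{strong} it lowers the best of the constants \eqref{old1}--\eqref{old3} for every $k\ne2$. It also shows, for every $k>0$, that $\int_MW^{-k}<\infty$ implies $Q_M(t)=o(t^{-k})$ as $t\to0$.

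\begin{theorem}\label{T6}
Fix $0<\gamma\le2$. Consider the class of pairs $(M,c)$, where $M$ is a compact, connected three-dimensional manifold with smooth boundary which satisfies \eqref{hardy} with $W=c\delta^{-\gamma}$. In this class:
\begin{enumerate}
\item[\rm(i)] The constant $B_k$ in the second inequality of \eqref{moment} is best possible for every $k\in(0,2]\cup\N$.
\item[\rm(ii)] The best constant $C_k$ in \eqref{power} satisfies
\[
C_k=(k/e)^k\quad(0<k\le1),\qquad\lim_{k\to\infty}k^{-1}C_k^{1/k}=e/4.
\]
\item[\rm(iii)] There are no constants $\vartheta>1$ and $A<\infty$ for which \eqref{main} remains true with $Z(s)$ replaced by $AZ(\vartheta s)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the factor $e/4$ in \eqref{strong} cannot be lowered, and the formula \eqref{old1} is false for large $k$. Optimality refers to constants which do not depend on $M$ or $c$; our examples have small $c$. We have not determined $C_k$ for individual $k>1$, nor the best constant in \eqref{moment} for non-integer $k>2$.
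\end{remark}

The horns considered in \cite{BG} show the use of \eqref{weak}.

\begin{example}
Let $0<\alpha<1$, $k=(1-\alpha)/(2\alpha)$, and
\[
M=\{(x,y)\in\R^2:x\ge0,\ |y|\le(1+x)^{-\alpha}\}.
\]
Ancona \cite{A} proved \eqref{hardy} with $W=1/(16\delta^2)$ for every simply connected proper subdomain of $\R^2$. Since $\delta\le(1+x)^{-\alpha}$, we have $\mu(s)\le2(1-\alpha)^{-1}(16/s)^k$. Therefore
\[
Q_M(t)\le\frac{2\,\Gamma(k+1)}{1-\alpha}\left(\frac{4e^2}{t}\right)^k,\qquad t>0.
\]
This is the order as $t\to0$ found in \cite{B98}. The bound of \cite{BG} needs $\alpha>1/5$ and loses a factor $t^{-\varepsilon}$.
\end{example}

\section{Proof of Theorem \ref{T1}}\label{sec2}

As in \cite{BGGK}, we exhaust $M_0$ by relatively compact open sets $D$ with smooth boundary. By \eqref{hardy} no component of $D$ is a closed manifold. Since $Q_D$ increases to $Q_M$, it is enough to prove the upper bounds for such a set $D$. In Sections \ref{sec2}, \ref{sec3} and \ref{sec5}, $u$ denotes the solution for $D$. It is smooth on $\overline D\times(0,\infty)$, positive in $D$, and zero on $\partial D$. By Fatou's lemma, \eqref{hardy} holds for all $f\in H_0^1(D)$.

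The following consequence of \eqref{hardy} also underlies \cite{BG,BGGK}.

\begin{lemma}\label{Lp}
Let $p>1$, and let $f\in C^2(\overline D)$ be non-negative and vanish on $\partial D$. Then
\[
-\int_Df^{p-1}\Delta f\ge\frac{4(p-1)}{p^2}\int_DWf^p.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, Green's formula gives
\[
-\int_D\big((f+\varepsilon)^{p-1}-\varepsilon^{p-1}\big)\Delta f=\frac{4(p-1)}{p^2}\int_D\Big|\nabla\big((f+\varepsilon)^{p/2}-\varepsilon^{p/2}\big)\Big|^2.
\]
Apply \eqref{hardy} on the right, let $\varepsilon\to0$, and use Fatou's lemma.
\end{proof}

We differentiate an $L^p$ norm whose exponent depends on time. This device is due to Gross \cite{Gr}, and Davies and Simon \cite{DS} used it to let $p$ increase to $\infty$. Here $p$ decreases from $\infty$ to $1$.

Fix $t>0$. For $0<s\le t$ put
\[
p=\frac ts,\qquad A(s)=\int_Du(x;s)^p\,dx,\qquad\varrho=\frac{u^p}{A(s)},\qquad F(s)=\frac st\log A(s).
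\]
Then $\varrho$ is a probability density on $D$. The function $F$ is continuous on $(0,t]$, and $F(t)=\log Q_D(t)$. As $A(s)\le\vol(D)$, we have $\limsup_{s\to0}F(s)\le0$.

The map $(z,p)\mapsto z^p$ is $C^1$ on $[0,1]\times(1,\infty)$, so for $0<s<t$ we may differentiate under the integral sign. Using $dp/ds=-p^2/t$ and then Lemma \ref{Lp}, we find
\begin{align*}
tF'(s)&=\log A-\int_D\varrho\log u^p+\frac tA\int_Du^{p-1}\Delta u\\
&\le-\int_D\varrho\log\varrho-a(s)\int_DW\varrho,
\end{align*}
where
\[
a(s)=\frac{4t(p-1)}{p^2}=\frac{4s(t-s)}t.
\]
By Jensen's inequality,
\[
tF'(s)\le\int_D\varrho\log\frac{e^{-a(s)W}}{\varrho}\le\log\int_De^{-a(s)W}.
\]
The right hand side is bounded on $(0,t)$ and is at most $\log Z(a(s))$. Hence
\[
\log Q_D(t)\le\frac1t\int_0^t\log Z\left(\frac{4s(t-s)}t\right)ds.
\]
The substitution $s=t(1\pm r)/2$ on the two halves of the interval gives \eqref{main}. \qed

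\bigskip
To deduce Corollary \ref{C2}, note that $\int_0^1\log(1-r^2)\,dr=\log(4/e^2)$. So if $Z(s)\le Ks^{-k}$ for all $s>0$, then $Q_M(t)\le K(e^2/4)^kt^{-k}$. The elementary inequality
\begin{equation}\label{elem}
e^{-z}\le(k/e)^kz^{-k},\qquad z>0,
\end{equation}
allows $K=(k/e)^k\int_MW^{-k}$. The identity $Z(s)=s\int_0^\infty e^{-s\lambda}\mu(1/\lambda)\,d\lambda$ allows $K=\Gamma(k+1)\sup_ss^k\mu(s)$. \qed

\section{Proof of Theorem \ref{T3}}\label{sec3}

We now vary a level of truncation instead of an exponent. Truncation, and a relation between $t$ and $v$ like that in \eqref{testbound}, occur in Grigor'yan's derivation of heat kernel bounds from Faber--Krahn inequalities \cite{G}.

\begin{lemma}\label{Ltrunc}
Assume \eqref{hardy}. Let $t>0$, and let $\tau\ge0$ be measurable with $\int_0^\infty\tau(y)\,dy\le t$. Then
\begin{equation}\label{linear}
Q_M(t)\le\int_0^\infty e^{-y}\int_M\big(1-\tau(y)W(x)\big)_+\,dx\,dy.
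\end{equation}
\end{lemma}

\begin{proof}
For $a>0$ and $z\ge0$ let
\[
G(a,z)=\begin{cases}z^2/(2a),&z\le a,\\ z-a/2,&z\ge a.\end{cases}
\]
This function is $C^1$. With $z\wedge a=\min\{z,a\}$ its derivatives are
\[
\frac{\partial G}{\partial z}=\frac{z\wedge a}a,\qquad\frac{\partial G}{\partial a}=-\frac{(z\wedge a)^2}{2a^2}.
\]
Let $\varepsilon>0$. For $y\in\R$ put
\[
a=e^{-y},\qquad s(y)=\varepsilon+\frac12\int_{-\infty}^y\tau(|z|)\,dz,\qquad E(y)=\int_DG\big(a,u(x;s(y))\big)\,dx.
\]
Then $E$ is locally absolutely continuous. Since $u\wedge a\in H_0^1(D)$,
\[
\int_D(u\wedge a)\Delta u=-\int_D|\nabla(u\wedge a)|^2\le-\int_DW(u\wedge a)^2.
\]
Also $u\le1$ implies $(u\wedge a)^2/a\le e^{-|y|}$. So for almost every $y$
\begin{align*}
E'(y)&=\frac1{2a}\int_D(u\wedge a)^2+\frac{\tau(|y|)}{2a}\int_D(u\wedge a)\Delta u\\
&\le\frac12e^{-|y|}\int_D\big(1-\tau(|y|)W\big)_+.
\end{align*}
As $y\to-\infty$ we have $E(y)\to0$. As $y\to\infty$ we have $E(y)\to Q_D(s(\infty))\ge Q_D(t+\varepsilon)$. Integrate over $\R$ and let $\varepsilon\to0$.
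\end{proof}

Suppose $t$ and $v$ are as in \eqref{testbound}. Let $\tau(y)$ be the length of the interval $\{s>0:\mu(s)>ve^{y/2}\}$. By Tonelli's theorem,
\[
\int_0^\infty\tau(y)\,dy=2\int_0^\infty\log_+\frac{\mu(s)}v\,ds\le t.
\]
Since $\mu$ is non-increasing and right continuous, $\mu(\tau(y))\le ve^{y/2}$. The inner integral in \eqref{linear} is at most $\mu(\tau(y))$. Therefore $Q_M(t)\le\int_0^\infty ve^{-y/2}\,dy=2v$.

Finally suppose that $\int_0^1\log_+\mu<\infty$. Then $\mu(1)<\infty$, and for $v\ge\mu(1)$ the integrand in \eqref{testbound} vanishes on $[1,\infty)$. By dominated convergence the integral tends to $0$ as $v\to\infty$. So for each $t>0$ some finite $v$ is admissible. \qed

\section{Proof of Theorem \ref{T4}}\label{sec4}

The manifolds in this section and in Section \ref{sec6} carry most of their volume along a central ridge. The boundary is close to the ridge, but is joined to it by a region which conducts very little heat. We bound their heat content from below as follows.

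\begin{lemma}\label{Llow}
Let $\partial M$ be smooth. Let $\Psi\in C^2(M\times[0,t])$ have compact support, vanish on $\partial M\times[0,t]$, and satisfy $0\le\Psi\le1$. Then
\[
Q_M(t)\ge\int_M\Psi(\cdot\,;t)-\int_0^t\int_M(\Psi_s-\Delta\Psi)_+\,ds.
\]
\end{lemma}

\begin{proof}
For $0<s<t$, Green's formula gives
\[
\frac d{ds}\int_Mu(\cdot\,;t-s)\Psi(\cdot\,;s)=\int_Mu(\cdot\,;t-s)(\Psi_s-\Delta\Psi).
\]
Integrate over $(0,t)$, and use $0\le u\le1$ and $\Psi(\cdot\,;0)\le1$.
\end{proof}

For the rest of the paper we fix $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\eta\ge0$ and $\int\eta=1$. We also fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

\medskip\noindent{\it The manifold.}
Put $\nu(s)=V(s^{1/\gamma})$. For $j\ge1$ let
\[
s_j=e^{-2j},\qquad x_j=j+\log\nu(s_j),
\]
and let $x_0=-\infty$. By \eqref{div} and monotonicity,
\begin{equation}\label{sum}
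\sum_{j\ge1}s_j\log\nu(s_j)\ge e^{-2}\int_0^1\log\nu(s)\,ds=\infty.
\end{equation}
Since $x_{j+1}-x_j\ge1$, there is a smooth function $\sigma:\R\to(0,1)$ with
\[
\sigma=s_2\ \text{ on }(-\infty,x_1],\qquad\sigma(x_j)=s_{j+1},\qquad-4\sigma\le\sigma'\le0.
\]
On $(x_{j-1},x_j]$ we have $s_{j+1}\le\sigma\le s_j$. It follows from \eqref{sum} that
\begin{equation}\label{sigma1}
\int_{x_1}^\infty\sigma\,dx\ge\sum_{j\ge1}(s_{j+1}-s_{j+2})(x_j-x_1)=\infty.
\end{equation}
Moreover, for $s>0$,
\begin{equation}\label{sigma2}
\int_{\{\sigma>s\}}\sigma e^x\,dx\le\sum_{j:\,s_j>s}s_je^{x_j}=\sum_{j:\,s_j>s}e^{-j}\nu(s_j)\le\frac{\nu(s)}{e-1}.
\end{equation}
Define
\[
\ell=\sigma^{1/\gamma},\qquad q(x)=\ell(x)^2e^{-x^2},\qquad\omega(x,y)=\sigma(x)\big(e^x\eta(y)+q(x)\big).
\]
Note that $\ell^2\le\sigma\le e^{-4}$. Let $M=\R\times[-1,1]\times\R/\Z$ with the metric
\[
\sigma\,dx^2+\ell^2\,dy^2+\frac{\omega^2}{\sigma\ell^2}\,d\theta^2.
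\]
The volume element is $\omega\,dx\,dy\,d\theta$. The integral of $\sigma^{1/2}$ diverges at $-\infty$, and by \eqref{sigma1} also at $+\infty$. So $M$ is complete.

Let $d=\ell(x)(1-|y|)$. Moving in the $y$ direction shows that $\delta\le d$. The function $d$ vanishes on $\partial M$, and $|\nabla d|^2\le1+(\ell')^2/\sigma\le K^2$ off $\{y=0\}$, where $K^2=1+16\gamma^{-2}$. Hence $d\le K\delta$. If $\delta>r$ then $\sigma>r^\gamma$, so \eqref{sigma2} and $V\ge1$ give
\[
\vol\{\delta>r\}\le\frac{V(r)}{e-1}+2e^{-4}\sqrt\pi\le V(r).
\]

\medskip\noindent{\it The Hardy inequality.}
We use the classical inequalities
\[
\int_\R(f')^2e^x\,dx\ge\frac14\int_\R f^2e^x\,dx,\qquad\int_{-1}^1(f')^2\,dy\ge\frac14\int_{-1}^1\frac{f^2\,dy}{(1-|y|)^2},
\]
valid on $C_c^\infty(\R)$ and $C_c^\infty(-1,1)$ respectively. For $f\in C_c^\infty(M_0)$ they give
\begin{align*}
\int_M|\nabla f|^2&\ge\iiint\big(f_x^2e^x\eta+\ell^{-2}f_y^2\sigma q\big)\,dx\,dy\,d\theta\\
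&\ge\frac14\iiint f^2\big(e^x\eta+d^{-2}\sigma q\big)\,dx\,dy\,d\theta.
\end{align*}
We have $d\le1$ everywhere, and $d^\gamma\ge\sigma/4$ where $\eta\ne0$. So the last expression is at least $\frac1{16}\int_Mf^2d^{-\gamma}$. This proves \eqref{hardy} with $W=c\delta^{-\gamma}$ and $c=1/(16K^\gamma)$.

\medskip\noindent{\it The heat content.}
Let
\[
L=\sigma^{-1}(\partial_x^2+\partial_x),\qquad S(x)=\int_0^x\sigma,\qquad F=(1+S^2)^{1/2}.
\]
By \eqref{sigma1}, $F(x)\to\infty$ as $|x|\to\infty$. The derivatives $F'$ and $F''$ are bounded, and
\[
LF=\frac{\sigma}{F^3}+\frac SF\left(1+\frac{\sigma'}\sigma\right)\le4.
\]
For $R\ge1$ and $s\ge0$ put
\[
\psi(x;s)=\left(1-\frac{F(x)+4s}R\right)_+^3,\qquad\Psi=\psi(x;s)\chi(y).
\]
As $\psi$ is a convex, non-increasing $C^2$ function of $F+4s$, we have $\psi_s\le L\psi$. Since $\chi=1$ near the support of $\eta$,
\[
\omega(\Psi_s-\Delta\Psi)=\sigma e^x\eta\,(\psi_s-L\psi)+\chi\big(\sigma q\psi_s-(q\psi_x)_x\big)-\ell^{-2}\sigma q\psi\chi''.
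\]
The first term is non-positive. The others are bounded by $C(1+|x|)e^{-x^2}$, with $C$ independent of $R$ and $s$. Lemma \ref{Llow} therefore gives
\[
Q_M(t)\ge\int_\R\psi(x;t)\sigma(x)e^x\,dx-C't,
\]
with $C'$ independent of $R$. As $R\to\infty$ the integral increases to $\int_\R\sigma e^x\,dx$, which is infinite by \eqref{sigma1}. \qed

\section{Proof of Theorem \ref{T5}}\label{sec5}

Let $H$ be the Dirichlet Laplacian of $D$, and $\lambda_1>0$ its lowest eigenvalue. We may assume that $\int_DW^{-k}<\infty$. Since $Q_D(t)=\langle1,e^{-tH}1\rangle$, the spectral theorem gives
\[
\frac1{\Gamma(k)}\int_0^\infty s^{k-1}Q_D(s)\,ds=\langle1,H^{-k}1\rangle.
\]
The first inequality in \eqref{moment} now follows from \eqref{elem}, for every $k>0$. For the second we distinguish four cases.

\medskip\noindent{\it The case $0<k\le1$.}
For $0<\varepsilon<1$ let $W_\varepsilon=(1-\varepsilon)\min\{W,1/\varepsilon\}+\varepsilon\lambda_1$. Then $H\ge W_\varepsilon$, so $H^{-1}\le W_\varepsilon^{-1}$. The L\"owner--Heinz inequality states that $0\le A\le B$ implies $A^k\le B^k$ for bounded operators and $0<k\le1$. Hence
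\[
\langle1,H^{-k}1\rangle\le\int_DW_\varepsilon^{-k}\le(1-\varepsilon)^{-k}\int_D(W^{-k}+\varepsilon^k),
\]
and we let $\varepsilon\to0$.

\medskip\noindent{\it The case $k\in\N$.}
We iterate Lemma \ref{Lp}, in the spirit of the proof of Rellich inequalities by Davies and Hinz \cite{DH}, but with a different exponent at each step. The functions $f_j=H^{-j}1$ are non-negative and smooth on $\overline D$, and vanish on $\partial D$ if $j\ge1$. For $1\le j\le k$ put
\[
p_j=\frac{k+1}j,\qquad N_j=\left(\int_DWf_j^{p_j}\right)^{1/p_j},\qquad R=\left(\int_DW^{-k}\right)^{1/(k+1)},
\]
and let $N_0=\|f_0\|_\infty=1$. Observe that $R$ is the norm of $1/W$ in $L^{k+1}(W\,dx)$. We apply Lemma \ref{Lp}, and then H\"older's inequality for the measure $W\,dx$ with reciprocal exponents $1-\frac j{k+1}$, $\frac{j-1}{k+1}$ and $\frac1{k+1}$. This gives
\[
\frac{4j(k+1-j)}{(k+1)^2}N_j^{p_j}\le\int_Df_j^{p_j-1}f_{j-1}\le N_j^{p_j-1}N_{j-1}R.
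\]
The first inequality shows that $N_j$ is finite. Consequently
\begin{equation}\label{step}
N_j\le\frac{(k+1)^2}{4j(k+1-j)}\,RN_{j-1}.
\end{equation}
One more use of H\"older's inequality yields
\[
\langle1,H^{-k}1\rangle=\int_Df_k\le N_kR\le\frac{(k+1)^{2k}}{4^k(k!)^2}R^{k+1}=B_k\int_DW^{-k}.
\]

\medskip\noindent{\it The case $1<k<2$.}
The argument for $j=1$ does not require $k$ to be an integer. It gives an $L^k$ bound for the torsion function $f_1$, of the kind studied in \cite{BC}:
\[
\int_Df_1^k\le N_1^kR\le\left(\frac{(k+1)^2}{4k}\right)^k\int_DW^{-k}.
\]
So it suffices to prove that
\begin{equation}\label{frac}
\langle1,H^{-k}1\rangle\le\frac{k^k}{\Gamma(k+1)^2}\int_Df_1^k.
\end{equation}
By the spectral theorem and the beta integral,
\begin{equation}\label{resolvent}
\Gamma(k-1)\Gamma(2-k)\langle1,H^{-k}1\rangle=\int_0^\infty\lambda^{-k}\left(\int_Df_1-\langle1,(H+\lambda)^{-1}1\rangle\right)d\lambda.
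\end{equation}
Every $\varphi\in H_0^1(D)$ satisfies
\[
\langle1,(H+\lambda)^{-1}1\rangle\ge\int_D\big(2\varphi-|\nabla\varphi|^2-\lambda\varphi^2\big).
\]
We take $\varphi=\lambda^{-1}g(\lambda f_1)$, where $g\in C^1[0,\infty)$ and $g(0)=0$. Since $-\Delta f_1=1$, Green's formula gives
\[
\int_D|\nabla\varphi|^2=\frac1\lambda\int_D\int_0^{\lambda f_1(x)}g'(z)^2\,dz\,dx.
\]
Hence the bracket in \eqref{resolvent} is at most $\lambda^{-1}\int_D\Theta(\lambda f_1)$, where
\[
\Theta(z)=g(z)^2+\int_0^z(1-g')^2.
\]
By Tonelli's theorem the right hand side of \eqref{resolvent} is at most $J\int_Df_1^k$, with
\[
J=\int_0^\infty z^{-k-1}\Theta\,dz=\int_0^\infty z^{-k-1}g^2\,dz+\frac1k\int_0^\infty z^{-k}(1-g')^2\,dz.
\]

We choose
\[
g(z)=\frac1{\Gamma(k+1)}\int_0^\infty s^ke^{-s}\big(1-e^{-kz/s}\big)\,ds,
\]
so that
\[
1-g'(z)=\frac1{\Gamma(k)}\int_0^\infty s^{k-1}e^{-s}\big(1-e^{-kz/s}\big)\,ds.
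\]
Both $g$ and $1-g'$ are bounded, and both are $O(z)$ as $z\to0$ because $k>1$. The identity $\int_0^\infty\partial_s(s^ke^{-s-kz/s})\,ds=0$ says that $zg''=k(g+g'-1)$. Equivalently,
\[
\big(z^{-k}(1-g')\big)'=-kz^{-k-1}g.
\]
Multiply by $g$ and integrate by parts. The boundary terms vanish, since $k<2$, and we obtain
\[
\int_0^\infty z^{-k-1}g^2\,dz=\frac1k\int_0^\infty z^{-k}(1-g')g'\,dz.
\]
Using $\int_0^\infty z^{-k}(1-e^{-bz})\,dz=b^{k-1}\Gamma(2-k)/(k-1)$, we conclude that
\[
J=\frac1k\int_0^\infty z^{-k}(1-g')\,dz=\frac{k^{k-1}\Gamma(2-k)}{(k-1)\Gamma(k+1)}.
\]
Division by $\Gamma(k-1)\Gamma(2-k)$ gives \eqref{frac}.

\medskip\noindent{\it The remaining values of $k$.}
Apply Lemma \ref{Ltrunc} at time $s$ with $\tau(y)=s\,e^{-y/(k+1)}/(k+1)$. Since $\int_0^\infty s^{k-1}(1-bs)_+\,ds=b^{-k}/(k(k+1))$,
\[
\int_0^\infty s^{k-1}Q_M(s)\,ds\le\frac{(k+1)^{k-1}}k\int_0^\infty e^{-y/(k+1)}\,dy\int_MW^{-k}=\frac{(k+1)^k}k\int_MW^{-k}.
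\]
This is the last assertion of the theorem. \qed

\section{Proof of Theorem \ref{T6}}\label{sec6}

We first reduce the problem to one dimension. By a \emph{model} we mean a compact interval $I=[a,b]$, together with smooth positive functions $m$ and $w$ on $I$, such that
\begin{equation}\label{model}
\int_I(f')^2m\,dx\ge\int_Iwf^2m\,dx,\qquad f\in H_0^1(a,b).
\end{equation}
Let $L=m^{-1}\partial_x(m\partial_x)$. Let $U_I$ solve $\partial_tU_I=LU_I$ with initial value $1$ and Dirichlet conditions, and put $Q_I(t)=\int_IU_I(x;t)m(x)\,dx$.

\begin{lemma}\label{Lmodel}
Given a model, there are pairs $(M_h,c_h)$ in the class of Theorem \ref{T6}, defined for small $h>0$, such that for all $t,k>0$
\[
\liminf_{h\to0}Q_{M_h}(t)\ge Q_I(t),\qquad\limsup_{h\to0}\int_{M_h}(c_h\delta^{-\gamma})^{-k}\le\int_Iw^{-k}m\,dx.
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes constants independent of $h$. Put $\ell=w^{-1/\gamma}$. Round off the four corners of $\{a<x<b,\ |y|<h\ell(x)\}$ by removing points within distance $h^2$ of them, so as to obtain a simply connected planar domain $\Omega_h$ with smooth boundary. Let $M_h=\overline\Omega_h\times\R/\Z$ with the metric
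\[
dx^2+dy^2+\omega^2d\theta^2,\qquad\omega=h^{-2}m(x)\eta(y/h^2)+h^2.
\]
The volume element is $\omega\,dx\,dy\,d\theta$, and $\delta$ is the Euclidean distance from $(x,y)$ to $\partial\Omega_h$. In particular $\delta\le h\ell(x)$.

Each point of $\partial\Omega_h$ lies on one of the lines $x=a$, $x=b$, or within $h^2$ of the curves $|y|=h\ell(x)$. These curves have slope $O(h)$. So, with $d(x)=\min\{x-a,b-x\}$,
\[
\delta\ge\min\{d(x),(1-Ch)h\ell(x)\}\qquad\text{if }|y|\le h^2.
\]
Let $f$ be smooth with compact support in the interior of $M_h$. On a segment with $\theta$ and $|y|\le h^2$ fixed, \eqref{model} and the classical Hardy inequality give
\[
h^\gamma\int_I\delta^{-\gamma}f^2m\,dx\le\int_I\big((1-Ch)^{-\gamma}w+h^\gamma d^{-\gamma}\big)f^2m\,dx\le\kappa_h\int_If_x^2m\,dx,
\]
where $\kappa_h=(1-Ch)^{-\gamma}+Ch^\gamma\to1$. Put $c_h=h^\gamma/\kappa_h$. For small $h$ we have $c_h\le1/16$ and $\delta\le1$, so Ancona's inequality gives, for each $\theta$,
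\[
c_h\int_{\Omega_h}\delta^{-\gamma}f^2\,dx\,dy\le\int_{\Omega_h}(f_x^2+f_y^2)\,dx\,dy.
\]
Integrate the first of these inequalities against $\kappa_h^{-1}h^{-2}\eta(y/h^2)\,dy\,d\theta$ and the second against $h^2\,d\theta$, and add. This proves \eqref{hardy} on $M_h$ with $W=c_h\delta^{-\gamma}$. Since $W\ge w/\kappa_h$,
\[
\int_{M_h}W^{-k}\le\kappa_h^k\int_Iw^{-k}(m+2h^3\ell)\,dx,
\]
which gives the second assertion.

For the first, let $U$ solve $\partial_sU=LU$ with Dirichlet conditions and initial value $\phi\in C_c^\infty(a,b)$, where $0\le\phi\le1$. Then $U$ is smooth on $I\times[0,t]$. Put $\ell_0=\frac12\min\ell$ and $\Psi=U(x;s)\chi(y/(h\ell_0))$. For small $h$, $\Psi$ vanishes on $\partial M_h$ and equals $U$ where $|y|\le h^2$. Hence
\[
\omega(\Psi_s-\Delta\Psi)=h^2(\Psi_s-\Psi_{xx}-\Psi_{yy}).
\]
This is bounded uniformly in $h$, and $\Omega_h$ has area $O(h)$. By Lemma \ref{Llow},
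\[
Q_{M_h}(t)\ge\int_IU(x;t)m(x)\,dx-Ch.
\]
Let $h\to0$, and then let $\phi$ increase to $1$.
\end{proof}

By Lemma \ref{Lmodel} and Fatou's lemma, a constant which is admissible for our class in \eqref{power}, or in the second inequality of \eqref{moment}, is admissible in the same inequality for every model. We use two families of models.

\medskip\noindent{\it The case $0<k\le1$.}
For $0<\varepsilon<1$ take
\[
I=[-1,1],\qquad m(x)=\varepsilon+\varepsilon^{-1}\eta(x/\varepsilon),\qquad w=\frac{2\varepsilon}{1+2\varepsilon}.
\]
Then \eqref{model} holds, because $\int_Im=1+2\varepsilon$ and $\int_I(f')^2\ge2\|f\|_\infty^2$. The function $f=\min\{1,(1-|x|)/(1-\varepsilon)\}$ satisfies $\int_If^2m\ge1$ and $\int_I(f')^2m=2\varepsilon/(1-\varepsilon)$. Positivity of the semigroup, and Jensen's inequality for the spectral measure of $f$, give
\[
Q_I(t)\ge\langle f,e^{tL}f\rangle_{L^2(m)}\ge e^{-2\varepsilon t/(1-\varepsilon)}.
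\]
On the other hand $\int_Iw^{-k}m=(1+2\varepsilon)^{k+1}(2\varepsilon)^{-k}$. Letting $\varepsilon\to0$ shows that $B_k=1$ cannot be lowered. Taking $t=k/(2\varepsilon)$ shows likewise that $C_k\ge(k/e)^k$. Theorem \ref{T5} gives the reverse inequality.

\medskip\noindent{\it The case $k>1$.}
On a compact interval $I\subset(0,\infty)$ take
\[
m(x)=x^{-2k-1},\qquad w(x)=(k+1)^2x^{-2}.
\]
Inequality \eqref{model} follows on expanding $\int_I(f'-(k+1)f/x)^2m\ge0$ and integrating by parts. We have
\begin{equation}\label{logint}
\int_a^bw^{-k}m\,dx=(k+1)^{-2k}\log(b/a).
\end{equation}
Here $L=\partial_x^2-(2k+1)x^{-1}\partial_x$ is a Bessel operator. Differentiation shows that the classical survival probability of the associated process,
\[
U(x;t)=\frac1{\Gamma(k+1)}\int_0^{x^2/(4t)}s^ke^{-s}\,ds,
\]
satisfies $\partial_tU=LU$. Write $U_N$ for $U_I$ when $I=[1/N,N]$. For $\varepsilon>0$,
\begin{equation}\label{barrier}
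U_N(x;t)\ge U(x;t+\varepsilon)-U(1/N;\varepsilon)-x^2/N^2.
\end{equation}
Indeed, the right hand side is a subsolution because $Lx^2=-4k$. It is non-positive at both endpoints and at most $1$ when $t=0$. So the maximum principle applies.

It follows that $\liminf_{N\to\infty}U_N(1;t)\ge U(1;t)$. Put
\[
T_N=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}U_N(1;t)\,dt.
\]
By Fatou's lemma and Tonelli's theorem,
\begin{equation}\label{TN}
\liminf_{N\to\infty}T_N\ge\frac1{\Gamma(k)}\int_0^\infty t^{k-1}U(1;t)\,dt=\frac1{4^k\Gamma(k+1)^2}.
\end{equation}
Now let $I=[1,R]$ with $R>N^2$. If $N\le x\le R/N$ then $[x/N,xN]\subset I$, so domain monotonicity and scaling give $U_I(x;t)\ge U_N(1;t/x^2)$. Therefore
\[
\frac1{\Gamma(k)}\int_0^\infty t^{k-1}Q_I(t)\,dt\ge T_N\log(R/N^2).
\]
Divide by \eqref{logint}, and let $R\to\infty$ and then $N\to\infty$. By \eqref{TN}, no constant smaller than $B_k$ is admissible. This completes the proof of (i).

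\medskip\noindent{\it Large $k$.}
We use \eqref{barrier} with $N=k^k$, $\varepsilon=1/(k+1)$, $t=1$ and $1\le x\le2$. Then
\[
U(x;1+\varepsilon)\ge\frac{x^{2k+2}}{e^2\,4^{k+1}\Gamma(k+2)},\qquad U(1/N;\varepsilon)+\frac{x^2}{N^2}\le(k+5)k^{-2k}.
\]
By Stirling's formula the second bound is less than half of the first when $k$ is large. Integrating over $[1,2]$, we find for $I=[1/N,N]$ that
\[
Q_I(1)\ge\frac1{2e^2\,4^{k+1}\Gamma(k+2)}.
\]
Together with \eqref{logint} and \eqref{strong} this gives
\[
\frac{(k+1)^{2k}}{e^2\,4^{k+2}\,\Gamma(k+2)\,k\log k}\le C_k\le\left(\frac{ek}4\right)^k.
\]
Stirling's formula now yields the limit in (ii).

Finally, if $\vartheta$ and $A$ as in (iii) existed, the proof of Corollary \ref{C2} would give $C_k\le A(ek/(4\vartheta))^k$ for all $k$. This contradicts (ii). \qed

\end{document}
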